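\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Near-Optimal Backlog for Cup Games with\\ Arbitrary Fluctuating Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cup game, a filler assigns work to $n$ tasks according to a fractional schedule, and an emptier must keep up using integral schedules. When the number of processors fluctuates, an adaptive filler can force backlog $\Theta(n)$, and Kuszmaul and Narayanan showed that $\Theta(n^3)$ rounds are necessary and sufficient for this.

This paper lets the entire scheduling constraint fluctuate. In each round, an oblivious filler presents a polytope and a point in it, and the emptier must answer with a vertex. We give a randomized emptier, with no resource augmentation, whose backlog is governed by the \emph{edges} of the polytopes, however far apart their vertices may be. For every family of $0/1$ polytopes, its backlog over $T$ rounds is
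\[
O(\gamma\log(nT)),
\]
where $\gamma$ is the factorization norm of the matrix of edge vectors. A lower bound of $\Omega(\gamma/\log n)$ holds for every unbiased emptier. For face-closed families of fixed-size schedules it holds for all emptiers, even those that know the future. In particular, backlog $O(\log n)$ is achievable for polynomially many rounds under arbitrarily changing matroid constraints. We also show that a power of $\log n$ is necessary for a single fixed matroid.

The upper bounds follow from an extension of online vector balancing from signs to vertices of polytopes. Its proof shows that the rounding errors of all rounds can be made to telescope into the difference of two Gaussian vectors.
\end{abstract}

\section{Introduction}

\paragraph{The classical cup game.}
Cup games measure how closely a real scheduler can follow a fluid one. There are $n$ cups, which represent tasks. In each round of the $p$-processor game, a filler pours $p$ units of water, at most one per cup, and an emptier removes up to one unit from each of $p$ cups. The backlog is the largest amount of water in any cup. Constant backlog is possible when the filler's rates never change~\cite{BCPV}. With changing rates, the greedy emptier achieves backlog $O(\log n)$~\cite{DS,Kus}. If the filler is \emph{oblivious}, meaning that it cannot see the emptier's choices, then randomization gives $O(\log\log n+\log p)$ in games of polynomial length~\cite{BFK,Kus}.

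\paragraph{Fluctuating resources.}
Motivated by shared machines, Kuszmaul and Westover~\cite{KW} allowed $p$ to change between rounds. They found that an adaptive filler can then force backlog $\Theta(n)$, and that even an oblivious filler defeats a large class of greedy-like emptiers. Kuszmaul and Narayanan~\cite{KN} determined the optimal backlog against an adaptive filler for every game length.

The processor count is only one of the things that can change in a shared system. Speeds change, as do the processors on which each task may run, the network through which tasks are served, and the conflicts among tasks. Matroid constraints were brought into cup games by Im, Moseley, and Zhou~\cite{IMZ}, and recent work gives constant backlog for a fixed matroid with fixed rates~\cite{MMNS,AMP}. We ask the general question: \emph{which fluctuating constraints permit small backlog?}

We describe the resources in round $t$ by a polytope $P_t\subseteq[0,1]^n$ whose vertices are the legal schedules. The filler pours a vector $a_t\in P_t$, and the emptier serves a vertex $s_t$ of $P_t$. The two players thus have exactly the same resources. In view of~\cite{KW,KN}, we take the filler to be oblivious.

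\paragraph{Online vector balancing.}
When every $P_t$ is a segment, this is a form of online vector balancing. Alweiss, Liu, and Sawhney~\cite{ALS} showed how to sign an oblivious sequence of Euclidean unit vectors so that all partial sums have logarithmic $\ell_\infty$ norm. Liu, Sah, and Sawhney~\cite{LSS} did so with a walk that preserves a Gaussian law. Kulkarni, Reis, and Rothvoss~\cite{KRR} obtained the optimal bound $\Theta(\sqrt{\log T})$, and Aden-Ali~\cite{AA} achieved it efficiently. For the special case of carpooling~\cite{Ajtai}, Lei~\cite{Lei} recently proved the optimal bound $O(\log^{1/3}T)$.

These theorems require the competing options in a round to be close to one another. Two bases of a matroid, however, may be at distance $\sqrt n$. One can travel between them by short exchanges, as in swap rounding~\cite{CVZ}, but the exchanges that are available depend on the outcomes of earlier ones. The resulting sequence of vectors is therefore adaptive, and against an adaptive sequence of unit vectors one cannot in general beat $\sqrt T$.

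\paragraph{Results.}
Our main theorem removes this obstacle. An \defn{exchange} of a polytope is a vector parallel to one of its edges, scaled so that the smallest absolute value of a nonzero coordinate is $1$. For a $0/1$ polytope, the exchanges are just the differences of adjacent vertices.

\begin{theorem}\label{thm:main}
Fix polytopes $P_1,\dots,P_T\subseteq[0,1]^n$, points $a_t\in P_t$, and matrices $A_t\in\R^{m\times n}$ such that $\|A_te\|_2\le1$ for every exchange $e$ of $P_t$. Let $0<\delta\le1/2$. There is a randomized online algorithm, knowing only $m,n,T,\delta$ in advance, that on seeing $(P_t,a_t,A_t)$ selects a vertex $s_t$ of $P_t$ with $\E s_t=a_t$. It maintains vectors $X_0,\dots,X_T$, each with law $N(0,\sigma^2I_m)$ where $\sigma^2=O(\log(nT/\delta))$, such that with probability at least $1-\delta$,
\begin{equation}\label{eq:telescope}
\sum_{r=1}^tA_r(a_r-s_r)=X_t-X_0\qquad\text{for all }t\le T.
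\end{equation}
In particular, with probability at least $1-2\delta$, all these sums have $\ell_\infty$ norm $O(\log(mnT/\delta))$.
\end{theorem}

This determines the backlog of general cup games up to logarithmic factors. For a family $\cP$ of $0/1$ polytopes in $\R^n$, let $\gamma(\cP)$ be the factorization norm $\gamma_2$ (defined in Section~\ref{sec:prelim}) of the matrix whose columns are all exchanges of members of $\cP$. Call an emptier \defn{unbiased} if $\E s_t=a_t$ in every round.

\begin{theorem}\label{thm:char}
Let $\cP$ be any family of $0/1$ polytopes, and consider the $T$-round game in which an oblivious filler chooses each $P_t$ from $\cP$.
\begin{enumerate}
\item[(a)] Some unbiased online emptier has backlog $O(\gamma(\cP)\log(nT))$, both with high probability and in expectation.
\item[(b)] If $T\ge n$, there is a filler against which every unbiased emptier has expected backlog $\Omega(\gamma(\cP)/\log n)$.
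\item[(c)] Suppose that $\cP$ is closed under taking faces, and that within each member all schedules serve the same number of cups. If $T\ge2n$, there is a filler against which every emptier has backlog $\Omega(\gamma(\cP)/\log n)$.
\end{enumerate}
Parts (b) and (c) hold even if the emptier knows the whole input in advance.
\end{theorem}

The hypothesis of (c) holds, for example, for the families of all matroid base polytopes and of all bipartite perfect matching polytopes. For such families, knowing the future improves the worst-case backlog by at most a factor $O(\log n\log T)$.

The edges of a matroid or polymatroid polytope are parallel to vectors $\mathbf 1_i$ or $\mathbf 1_i-\mathbf 1_j$, where $\mathbf 1_i$ is the $i$-th unit vector. Such polytopes describe identical processors, processors of arbitrary speeds in $[0,1]$, identical processors with task affinities, and service along disjoint paths in a network.

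\begin{corollary}\label{cor:matroid}
If every $P_t\subseteq[0,1]^n$ is a matroid or polymatroid polytope, or a face of one, then some unbiased online emptier has backlog $O(\log(nT))$ with high probability. More generally, for matrices $W_t\in\R^{m\times n}$ with columns of Euclidean norm at most $1$, fixed in advance and revealed online, the emptier can keep all partial sums of $W_t(a_t-s_t)$ within $O(\log(mnT))$ in $\ell_\infty$, with high probability.
\end{corollary}

One might hope that a matroid that does not fluctuate permits the doubly logarithmic backlog of~\cite{BFK,Kus}. It does not.

\begin{theorem}\label{thm:fixed}
For all large $n$, there is a fixed transversal matroid on $n$ cups, of rank $O(\log n)$, for which an oblivious filler forces backlog $\Omega((\log n/\log\log n)^{1/5})$ within $n$ rounds, with probability at least $1/2$, against every randomized online emptier.
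\end{theorem}

These results leave logarithmic gaps. In particular, for $m,n\le T^{O(1)}$, Theorem~\ref{thm:main} is a factor $O(\sqrt{\log T})$ above the lower bound of~\cite{KRR}. We also do not characterize what a biased emptier can do outside the hypothesis of Theorem~\ref{thm:char}(c).

\paragraph{Techniques and paper outline.}
Section~\ref{sec:prelim} gives definitions and Section~\ref{sec:overview} an overview. Section~\ref{sec:gauss} turns any one-round rounding procedure with small quadratic variation into an online procedure whose error does not accumulate. It combines the idea of preserving a Gaussian law, from~\cite{LSS}, with Maurey's representation of a martingale as an average of two Gaussians (see~\cite{EL}).

Section~\ref{sec:lower} proves the lower bounds in Theorem~\ref{thm:char}, using the volume argument of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. Section~\ref{sec:upper} proves the upper bounds. The one-round procedure there is the Gram--Schmidt walk of Bansal, Dadush, Garg, and Lovett~\cite{BDGL}, run in continuous time on the faces of a general polytope. Gaussian walks in polytopes were used earlier for offline rounding~\cite{LM,BN}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed} by adapting the sum-of-squares filler of~\cite{Ajtai,KN}. Appendix~\ref{app:impl} gives a discrete implementation of the emptier.

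\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$. The \defn{fills} start at $f_0=0$ and evolve by $f_t=\max(0,f_{t-1}+a_t-s_t)$, coordinatewise. The \defn{backlog} is the maximum of $f_t(i)$ over all $i$ and $t\le T$. The \defn{lag} is $x_t=\sum_{r\le t}(a_r-s_r)$; it is the state of the negative-fill game of~\cite{KN}. By induction on $t$,
\begin{equation}\label{eq:fill}
f_t(i)=\max_{0\le r\le t}\bigl(x_t(i)-x_r(i)\bigr).
\end{equation}
An \defn{oblivious} filler chooses its whole sequence independently of the emptier's randomness. An \defn{online} emptier chooses $s_t$ after seeing the first $t$ inputs. ``With high probability'' means with probability at least $1-(nT)^{-c}$, for any desired constant $c$.

For a face $F$ of a polytope, let $L(F)$ be the linear span of $F-F$. We use three standard facts. A point lies in the relative interior of the smallest face containing it. An edge of a face is an edge of the polytope. Finally, the vertex-edge graph of $F$ is connected, so the exchanges of $F$ span $L(F)$.

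The \defn{factorization norm} $\gamma_2(E)$ of a matrix $E$ is the least $\gamma$ for which $E=RC$, where the rows of $R$ have Euclidean norm at most $\gamma$ and the columns of $C$ have Euclidean norm at most $1$. Let $\operatorname{detlb}(E)$ be the maximum of $|\det S|^{1/k}$ over all $k$ and all $k\times k$ submatrices $S$ of $E$. We use the following result in the lower bound.

\begin{theorem}[Matou\v{s}ek, Nikolov, and Talwar~\cite{MNT}]\label{thm:mnt}
Every real matrix $E$ with $n\ge2$ rows satisfies $\gamma_2(E)\le O(\log n)\cdot\operatorname{detlb}(E)$.
\end{theorem}

We assume that some member of $\cP$ has an edge, since otherwise the backlog is always zero. It follows that $\gamma(\cP)\ge1$.

\section{Technical Overview}\label{sec:overview}

\paragraph{Making errors telescope.}
If the emptier rounds each $a_t$ independently, its errors add up like a random walk. Suppose, however, that the error in each round can be written as $U'-U$, where $U$ and $U'$ are dependent random vectors with the same Gaussian law. The emptier can then condition each round's $U$ to equal the previous round's $U'$. This does not change the distribution of any single round, but it makes the errors telescope. It therefore suffices to study one round, and within that round the rounding may be as adaptive as we like.

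\paragraph{Finding the two Gaussians.}
Let $M$ be the endpoint of a continuous martingale with quadratic variation matrix $Q\preceq KI$. Adding Gaussian noise $Y$ with the missing covariance $KI-Q$ produces an exact Gaussian. The martingale $-M$ has the same quadratic variation, so the same $Y$ completes it too. Thus $M$ is the difference of the identically distributed Gaussians $(Y+M)/2$ and $(Y-M)/2$.

\paragraph{Controlling the quadratic variation.}
We need a martingale from $a_t$ to a vertex whose quadratic variation has small operator norm, although its trace may be of order $n$. We fix one coordinate at a time, always moving in the shortest available direction that changes this coordinate at unit rate. An edge witnesses that this direction is short. Minimality makes it orthogonal to all directions used for later coordinates. The operator norm is then at most the \emph{longest} time spent on one coordinate, which is logarithmic with high probability.

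\paragraph{The lower bounds.}
By pouring at a point of an edge, the filler restricts an unbiased emptier to that edge's endpoints. A submatrix of exchanges with large determinant then forces a large error. For Theorem~\ref{thm:fixed}, we provide an extra cup for each set of processors of a certain size. Pouring into this cup forces a group of cups with equal lags to split, much as changing $p$ does in~\cite{KN}.

\section{Rounding Errors Can Be Made to Telescope}\label{sec:gauss}

We begin with Maurey's observation, whose proof we include.

\begin{lemma}\label{lem:maurey}
Let $B$ be a standard real Brownian motion, let $u_\tau\in\R^m$ be a bounded predictable process, and let $\zeta$ be a bounded stopping time. Put
\[
M=\int_0^\zeta u_\tau\,dB_\tau,\qquad Q=\int_0^\zeta u_\tau u_\tau^\top\,d\tau .
\]
Suppose that $Q\preceq\Sigma$ almost surely, for a deterministic matrix $\Sigma$. Conditionally on the whole process, draw $Y\sim N(0,\Sigma-Q)$. Then $Y+M$ and $Y-M$ both have law $N(0,\Sigma)$.
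\end{lemma}

\begin{proof}
Fix $\theta\in\R^m$, and let $M_\tau,Q_\tau$ be the same integrals taken up to time $\min(\tau,\zeta)$. By It\^o's formula, for either sign, $\exp(\pm\mathrm i\langle\theta,M_\tau\rangle+\frac12\theta^\top Q_\tau\theta)$ is a local martingale. It is bounded, so its final value has expectation $1$. Integrating over $Y$ first gives
\[
\E e^{\mathrm i\langle\theta,Y\pm M\rangle}
=\E\exp\Bigl(\pm\mathrm i\langle\theta,M\rangle-\tfrac12\theta^\top(\Sigma-Q)\theta\Bigr)
=e^{-\theta^\top\Sigma\theta/2}.\qedhere
\]
\end{proof}

A \defn{$(\sigma,\eta)$-coupling} for $(P,a,A)$ is a joint distribution of a vertex $s$ of $P$ and vectors $U,U'\in\R^m$ such that $\E s=a$, both $U$ and $U'$ have law $N(0,\sigma^2I)$, and
\[
\Pr\bigl[U'-U\ne A(a-s)\bigr]\le\eta .
\]

\begin{proposition}\label{prop:online}
Suppose that each input $(P_t,a_t,A_t)$ of a fixed sequence has a $(\sigma,\eta)$-coupling, chosen as a function of that input alone. Then an unbiased online algorithm maintains vectors $X_t\sim N(0,\sigma^2I)$ for which \eqref{eq:telescope} holds with probability at least $1-T\eta$.
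\end{proposition}

\begin{proof}
Draw $X_0\sim N(0,\sigma^2I)$. In round $t$, take the coupling $(s,U,U')$ for the current input. Using fresh randomness, draw $(s_t,X_t)$ from a regular conditional distribution of $(s,U')$ given $U=X_{t-1}$.

Suppose inductively that $X_{t-1}\sim N(0,\sigma^2I)$. The coupling does not depend on $X_{t-1}$, because the input is fixed in advance. Hence $(s_t,X_{t-1},X_t)$ has exactly the law of $(s,U,U')$. It follows that $X_t\sim N(0,\sigma^2I)$, that $\E s_t=a_t$, and that $X_t-X_{t-1}=A_t(a_t-s_t)$ except with probability $\eta$. Take a union bound and sum over the rounds.
\end{proof}

\section{Lower Bounding Backlog}\label{sec:lower}

Let $E$ be the matrix of exchanges of $\cP$. By Theorem~\ref{thm:mnt}, it has a $k\times k$ submatrix $S$, for some $k\le n$, with
\[
D:=|\det S|^{1/k}=\Omega(\gamma(\cP)/\log n).
\]
Let $J$ be the set of rows of $S$. The $j$-th column of $S$ is the restriction to $J$ of $w_j-v_j$, for an edge $[v_j,w_j]$ of some member of $\cP$.

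\begin{lemma}\label{lem:volume}
There is $\theta\in[0,1]^k$ such that $\|S(\theta-b)\|_1>kD/12$ for every $b\in\{0,1\}^k$.
\end{lemma}

\begin{proof}
For fixed $b$, the set $\{\theta:\|S(\theta-b)\|_1\le\rho\}$ has volume $(2\rho)^k/(k!\,D^k)$. Take $\rho=kD/12$ and use $k!\ge(k/e)^k$. The $2^k$ sets then have total volume at most $(e/3)^k<1$, so they do not cover the cube.
\end{proof}

A \defn{block} consists of $k$ rounds, the $j$-th of which pours $v_j+\theta_j(w_j-v_j)$. If the emptier serves $v_j$ or $w_j$ in round $j$ for each $j$, then the change $y$ in lag during the block satisfies
\begin{equation}\label{eq:block}
\sum_{i\in J}|y(i)|>kD/12.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
The filler plays one block, using the members of $\cP$ that contain the chosen edges. A distribution on a polytope whose mean lies in a face is supported on that face. Thus an unbiased emptier satisfies \eqref{eq:block} almost surely. Moreover $\E y(i)=0$, so
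\[
\sum_{i\in J}\E\max(y(i),0)=\frac12\sum_{i\in J}\E|y(i)|\ge kD/24.
\]
By \eqref{eq:fill}, some cup has expected fill at least $D/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(c)]
The edges themselves now belong to $\cP$. The filler uses them as the polytopes and plays $N=\lceil n/k\rceil$ blocks, which takes at most $2n$ rounds. Let $y_1,\dots,y_N$ be the changes in lag, let $x$ be their sum, and let $\beta$ be the backlog. By \eqref{eq:fill}, all coordinates of $x$ and of each $y_\ell$ are at most $\beta$. The coordinates of $x$ sum to zero, so $\sum_{i\in J}x(i)\ge-n\beta$. Therefore
\[
\frac{NkD}{12}<\sum_{\ell=1}^N\sum_{i\in J}|y_\ell(i)|
=2\sum_{\ell=1}^N\sum_{i\in J}\max(y_\ell(i),0)-\sum_{i\in J}x(i)
\le2Nk\beta+n\beta\le3Nk\beta .
\]
This gives $\beta>D/36$.
\end{proof}

\section{Upper Bounding Backlog}\label{sec:upper}

By Proposition~\ref{prop:online}, our task is to prove the following statement about a single round.

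\begin{proposition}\label{prop:coupling}
Let $P\subseteq[0,1]^n$ be a polytope, let $a\in P$, and suppose that $\|Ae\|_2\le1$ for every exchange $e$ of $P$. For every integer $K\ge1$, there is a $(\frac12\sqrt{K+1},\,n2^{-K})$-coupling for $(P,a,A)$.
\end{proposition}

\subsection{Warmup: A Single Segment}

Suppose that $P=[0,1]$, so that $A$ is a vector $u$ of norm at most $1$. Run a Brownian motion from $a$ until it reaches $s\in\{0,1\}$. A standard Gaussian lands in any given interval of length $1$ with probability at most $1/\sqrt{2\pi}<1/2$. Looking at times $1,\dots,K$, we obtain
\begin{equation}\label{eq:exit}
\Pr[\text{a Brownian motion stays in $[0,1]$ for time $K$}]\le2^{-K},
\end{equation}
from any starting point. If we stop by time $K$, the quadratic variation is at most $Kuu^\top\preceq KI$. Lemma~\ref{lem:maurey} then writes $u(a-s)$ as a difference of two Gaussians, except with probability $2^{-K}$.

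\subsection{The Walk on a General Polytope}

The walk maintains a point $z$, initially $a$, and a coordinate $i$ called the \defn{pivot}. It is driven by a single Brownian motion $B$. Until $z$ is a vertex, it repeats the following \defn{step}.
\begin{enumerate}
\item Let $F$ be the smallest face of $P$ containing $z$. If there is no pivot yet, or if the pivot coordinate is constant on $F$, choose as pivot the first coordinate that is not constant on $F$.
\item Among the vectors $d\in L(F)$ with $d(i)=1$, choose one minimizing $\|Ad\|_2$. Put $u=Ad$.
\item Keeping $d$ fixed, move $z$ by $d$ times the increments of $B$, until $z$ reaches the relative boundary of $F$.
\end{enumerate}
The minimum in item 2 is attained, since it is the distance from the origin to a nonempty affine subspace. Each step ends almost surely and lowers the dimension of $F$. Thus the walk reaches a vertex $s$ within $n$ steps. Since $z$ is a bounded martingale, $\E s=a$.

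A \defn{phase} is a maximal sequence of steps with the same pivot. Its \defn{duration} is the Brownian time that it takes.

\begin{lemma}\label{lem:orth}
Every step has $\|u\|_2\le1$. If $u$ and $u'$ come from steps in different phases, then $\langle u,u'\rangle=0$.
\end{lemma}

\begin{proof}
Consider a step with face $F$, pivot $i$, and direction $d$. The exchanges of $F$ span $L(F)$, so one of them, say $e$, has $e(i)\ne0$. By the scaling of exchanges, $|e(i)|\ge1$. The vector $e/e(i)$ is a candidate in item 2, and hence $\|u\|_2\le\|Ae\|_2\le1$.

For any $y\in L(F)$ with $y(i)=0$, every vector $d+\lambda y$ is also a candidate. Minimality therefore gives $\langle Ad,Ay\rangle=0$. A step in a later phase takes place in a face $F'\subseteq F$ on which coordinate $i$ is constant. Its direction $d'$ lies in $L(F)$ and has $d'(i)=0$. Taking $y=d'$ proves the second claim.
\end{proof}

Say that the walk \defn{overruns} if some phase reaches duration $K$. Let $\zeta$ be the first time at which the walk overruns or ends, so that $\zeta\le nK$. Let $u_\tau$ be the vector $u$ in use at time $\tau$, and define $M$ and $Q$ as in Lemma~\ref{lem:maurey}. The walk itself continues to $s$ even after an overrun.

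\begin{lemma}\label{lem:qv}
We always have $Q\preceq KI$. Except with probability at most $n2^{-K}$, we have $M=A(s-a)$.
\end{lemma}

\begin{proof}
Write $Q=\sum_jQ_j$, where $Q_j$ is the contribution of phase $j$ before time $\zeta$. Since $\|u_\tau\|_2\le1$, each $Q_j$ is positive semidefinite with trace at most $K$. By Lemma~\ref{lem:orth}, these matrices have mutually orthogonal ranges. Hence $\|Q\|=\max_j\|Q_j\|\le K$.

Throughout a phase with pivot $i$ we have $d(i)=1$. Thus $z(i)$ has the same increments as $B$, and it stays in $[0,1]$. Each phase begins at a stopping time, so by \eqref{eq:exit} it reaches duration $K$ with conditional probability at most $2^{-K}$. There are at most $n$ phases. If there is no overrun, then $M$ is $A$ times the total displacement of $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Run the walk, and then draw $Y\sim N(0,(K+1)I-Q)$. Put
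\[
U=\tfrac12(Y+M),\qquad U'=\tfrac12(Y-M).
\]
By Lemmas~\ref{lem:maurey} and~\ref{lem:qv}, both have law $N(0,\frac{K+1}4I)$. Their difference $U'-U=-M$ equals $A(a-s)$ except with probability at most $n2^{-K}$. We have already seen that $\E s=a$.
\end{proof}

\subsection{Finishing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=\lceil\log_2(nT/\delta)\rceil$, and combine Propositions~\ref{prop:coupling} and~\ref{prop:online}. This gives \eqref{eq:telescope} with $\sigma^2=(K+1)/4$. By the Gaussian tail bound and a union bound, with probability at least $1-\delta$, every coordinate of every $X_t$ has absolute value at most $\sigma\sqrt{2\ln(2m(T+1)/\delta)}$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(a)]
Let $\gamma=\gamma(\cP)$, and factor the matrix of exchanges as $RC$, as in the definition of $\gamma_2$. Let $A$ be the Moore--Penrose pseudoinverse of $R$. Every exchange has the form $e=Rc$ with $\|c\|_2\le1$. Since $AR$ is an orthogonal projection and $RAR=R$, we have $\|Ae\|_2\le1$ and $RAe=e$.

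Apply Theorem~\ref{thm:main} with $A_t=A$. Each $a_t-s_t$ lies in the span of the exchanges, so \eqref{eq:telescope} gives
\[
x_t=RAx_t=R(X_t-X_0).
\]
Each coordinate of $RX_t$ is a centered Gaussian with variance at most $\gamma^2\sigma^2$. By a union bound and \eqref{eq:fill}, with probability at least $1-2\delta$ the backlog is at most
\[
2\gamma\sigma\sqrt{2\ln(2n(T+1)/\delta)}=O(\gamma\log(nT/\delta)).
\]
Take $\delta$ to be a suitable inverse polynomial in $nT$. The bound also holds in expectation, because the backlog never exceeds $T$ and $\gamma\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Every exchange is $\pm\mathbf 1_i$ or $\mathbf 1_i-\mathbf 1_j$, so Theorem~\ref{thm:main} applies with $A_t=W_t/2$. For the backlog bound, take $W_t=I$ and use \eqref{eq:fill}.
\end{proof}

\section{A Lower Bound without Fluctuation}\label{sec:fixed}

Fix an integer $\beta\ge1$, and put $q=144\beta^2$ and $k=18\beta q$. There are $k$ processors. Processor $i$ has a \defn{private cup} $i$, which no other processor can serve. For each $q$-element set $S\subseteq[k]$ there is also a \defn{shared cup} $h_S$, which any processor in $S$ can serve. A set of cups is a legal schedule if it can be matched to distinct processors. This is a transversal matroid of rank $k$.

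A \defn{move on $S$} lasts $q/2$ rounds. In each of them, the filler pours $1$ into $h_S$, pours $1-1/q$ into each private cup in $S$, and pours $1$ into every other private cup. This is legal: it is the average, over $i\in S$, of the schedule that serves $h_S$ and all private cups except $i$.

An \defn{attempt} is a sequence of $k$ moves. Let $y_i$ be the change in the lag of private cup $i$ since the attempt began. Between moves, each $y_i$ is a multiple of $1/2$. Call $S$ \defn{level} if the numbers $y_i$, for $i\in S$, are all equal and at least $-3\beta$.

\begin{lemma}\label{lem:attempt}
As long as the backlog is at most $\beta$, a level set $S$ exists before each move of an attempt. If all $k$ moves are on level sets, then the backlog exceeds $\beta$.
\end{lemma}

\begin{proof}
Suppose that the backlog is at most $\beta$. By \eqref{eq:fill}, no lag increases by more than $\beta$ over any interval. In particular, $y_i\le\beta$.

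Let $\Delta_i$ be the change in $y_i$ during a move on $S$. For $i\notin S$ we have $\Delta_i\ge0$. For $i\in S$ we have $\Delta_i=m_i-1/2$, where $m_i$ is the number of rounds in which cup $i$ is not served. The cup $h_S$ must be served at least $q/2-\beta$ times, and each time it displaces a private cup in $S$. Hence
\begin{equation}\label{eq:move}
\sum_{i\in S}\Delta_i\ge-\beta,\qquad\sum_{i\in S}\Delta_i^2\ge q/4.
\end{equation}
Before any move, then, $\sum_iy_i\ge-k\beta$. The nonnegative numbers $\beta-y_i$ have mean at most $2\beta$, so at least $k/2=9\beta q$ of the $y_i$ lie in $[-3\beta,\beta]$. This interval contains $8\beta+1\le9\beta$ multiples of $1/2$. Therefore a level set exists.

For the second claim, consider
\[
\Phi=\sum_{i=1}^k\max(y_i+4\beta,0)^2,
\]
which lies between $0$ and $25\beta^2k$. In a move on a level set $S$ with common value $c$, the terms outside $S$ do not decrease. For $i\in S$, the number $y_i+4\beta$ is positive both before and after the move. Since $c+4\beta\le5\beta$, \eqref{eq:move} shows that $\Phi$ increases by at least
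\[
2(c+4\beta)\sum_{i\in S}\Delta_i+\sum_{i\in S}\Delta_i^2\ge-10\beta^2+36\beta^2=26\beta^2.
\]
This cannot happen $k$ times in a row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $H=\binom kq\le(18e\beta)^q$. The filler makes $H^k$ attempts, choosing the set for every move independently and uniformly in advance. Each choice is independent of the emptier's earlier actions. By Lemma~\ref{lem:attempt}, conditionally on any history before an attempt, the backlog exceeds $\beta$ by the end of that attempt with probability at least $H^{-k}$. The overall probability is therefore at least $1-1/e$.

The construction uses $k+H$ cups and $H^kkq/2$ rounds. Both are at most $\exp(O(\beta^5\log(2\beta)))$, and so both are at most $n$ for some $\beta=\Theta((\log n/\log\log n)^{1/5})$. The rank is $k=O(\beta^3)=O(\log n)$. Add cups that can be neither filled nor served to bring their number to $n$.
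\end{proof}

\appendix
\section{Implementing the Emptier}\label{app:impl}

The conditioning in Proposition~\ref{prop:online} can be carried out explicitly. We work with real arithmetic and Gaussian samples. We assume two oracles for $P_t$: one returns a basis of $L(F)$ for the smallest face $F$ containing a given point, and the other intersects a given line with $P_t$.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, an online algorithm using $\operatorname{poly}(m,n,T,1/\delta)$ operations and oracle calls selects vertices $s_t$ and maintains vectors $X_t\sim N(0,\sigma^2I)$ such that, with probability at least $1-2\delta$, the two sides of \eqref{eq:telescope} differ by at most $1/10$ in Euclidean norm for all $t$.
\end{proposition}

This version need not be exactly unbiased.

\begin{proof}
Keep $K=\lceil\log_2(nT/\delta)\rceil$. Put $\omega=1/(10nT)$ and $h=1/\lceil3nTK/(\delta\omega^4)\rceil$.

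We first describe the unconditioned walk. In each step, draw independent increments $\xi\sim N(0,h)$ until $z+(\sum\xi)d$ leaves $F$, and then move $z$ to the boundary point that was crossed. Each draw adds $\xi u$ to $M$ and $huu^\top$ to $Q$. If a phase uses $K/h$ draws, stop updating $M$ and $Q$, and finish the walk by moving to arbitrary endpoints. Lemma~\ref{lem:orth} still gives $Q\preceq KI$. Lemma~\ref{lem:maurey} still applies, with $u_\tau$ changing only at multiples of $h$. Define $Y,U,U'$ as before, and join the rounds as in Proposition~\ref{prop:online}, so that each round has its unconditioned law.

There are at most $nTK/h$ draws. By the fourth-moment bound, the probability that any has $|\xi|>\omega$ is at most $3nTKh/\omega^4\le\delta$. If none does, each step overshoots by at most $\omega$. The partial sums of the draws in a phase then stay in an interval of length $1+2n\omega\le1.2$ that is determined at the start of the phase. Since $1.2/\sqrt{2\pi}<1/2$, the argument for \eqref{eq:exit} shows that overruns add at most $nT2^{-K}\le\delta$ to the failure probability. Outside these events, $\|M-A(s-a)\|_2\le n\omega$ in every round, and these errors sum to at most $1/10$.

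It remains to sample the walk given $U=X_{t-1}$. Before a draw, let $M_{\rm now},Q_{\rm now}$ be the current values of $M,Q$, and put
\[
Z=2U-M_{\rm now},\qquad\Gamma=(K+1)I-Q_{\rm now}\succeq I.
\]
In the unconditioned process, fix the history so far and the next draw $\xi$. Lemma~\ref{lem:maurey}, applied to the rest of the walk, shows that $Z-\xi u\sim N(0,\Gamma-huu^\top)$. This law does not depend on $\xi$. Thus, given the history, $(\xi,Z)$ is jointly Gaussian, with $\operatorname{Cov}(Z)=\Gamma$ and $\operatorname{Cov}(Z,\xi)=hu$. The law of $\xi$ given the history and $U$ is therefore
\[
N\bigl(h\,u^\top\Gamma^{-1}Z,\ \ h-h^2u^\top\Gamma^{-1}u\bigr).
\]
The algorithm makes each draw from this law, with $U=X_{t-1}$, and ends the round by setting $X_t=X_{t-1}-M$.
\end{proof}

\end{document}
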